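# Complete Devil's Staircase and Its Fractal Dimension in the Chiral Clock Spin Glass with Quenched Ferromagnetic-Antiferromagnetic and Left-Right Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-state chiral clock spin glass is proved to have a complete devil's staircase at low temperatures, at fixed nonzero concentrations of antiferromagnetic and oppositely chiral bonds. The result holds on Migdal-Kadanoff hierarchical lattices of dimension $d\ge3$ with sufficiently many parallel bonds. It includes $d=3$ for large $q$ and large rescaling factor $b$, and $q=5$, $b=3$ for large $d$. Each twist per bond $j/b^n$ between 0 and 1 is locked on an interval of chirality strength. The remaining strengths form a Cantor set of measure zero, whose Hausdorff dimension is determined by Gaussian order statistics and is asymptotic to $2/d$. For the nonrandom system with $q=5$, $b=3$, the dimension is instead close to $1/(d-1)$, and is within $0.011$ of $1/2$ in $d=3$. On this last lattice, weak randomness can unlock only a set of power-law small measure.

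## I. Introduction

Chiral interactions make nearest-neighbor clock spins order in spirals [1–3]. Using Migdal-Kadanoff recursions, Huse [2] found infinitely many commensurate phases in a nonrandom three-state model. Çağlar and Berker introduced quenched randomness into such systems [4–6]. For $q=5$ and $d=3$ they calculated the global phase diagram and followed the accumulation of chiral phases at the disordered boundary to 100-fold magnification [5]. Their staircases are numerical findings. The calculations do not determine which pitches occur, or whether the staircase is complete in the sense that the commensurate phases fill the axis up to a null set [7,8].

We answer both questions at low temperatures, and we also find the dimension of the null set. To our knowledge, completeness has not previously been proved for a chiral clock model with quenched randomness. The difficulty is that randomness grows under rescaling at a transition between two pitches, so that it cannot be treated as a perturbation. We show that the randomness itself opens the gaps that stabilize the next generation of phases. These gaps are spacings between order statistics.

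Our control of the flow by a central limit theorem in the number of parallel bonds follows an idea of Collet and Eckmann for the Ising spin glass [9]. Pei has recently treated that model with few parallel bonds [10]. The recursion for the smallest order statistic is the directed-polymer recursion of Derrida and Griffiths [11]. Here all order statistics enter, together with their dependence on the chirality strength.

## II. The $q$-State Chiral Clock Double Spin Glass

Each site carries a spin $\sigma_i\in\mathbb Z_q$, and each oriented bond has a **twist** $\sigma_{ij}=\sigma_j-\sigma_i$. The Hamiltonian of Ref. [5] is

$$-\beta\mathcal H=\sum_{\langle ij\rangle}\Big[J_{ij}\cos\frac{2\pi\sigma_{ij}}q+\Delta\,\mathbf 1(\sigma_{ij}=\eta_{ij})\Big],\qquad \Delta\ge0. \tag{1}$$

All quenched variables are independent. The coupling $J_{ij}$ is $-J$ with probability $p$ and $J>0$ otherwise. The chirality $\eta_{ij}$ is $-1$ with probability $c$ and $1$ otherwise. Reflection of the spins exchanges $c$ and $1-c$. The temperature is $J^{-1}$.

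The hierarchical lattice [12] is generated by repeatedly replacing each bond with a **chain** of $b$ **bundles**, each consisting of $m$ parallel bonds. Its dimension $d$ is given by $m=b^{d-1}$. Ref. [5] has $q=5$, $b=3$, $m=9$. We write

$$u=1-\cos(2\pi/q),\qquad \vartheta=b\ln q .$$

## III. Renormalization-Group Method: Exact Recursion, Phase Sinks, and Nested Windows

Let $S_n(\sigma)$ be the dimensionless free energy of a bundle of length $b^n$ whose end spins differ by $\sigma$. Additive constants are immaterial. The function $S_0$ is a sum of $m$ bare bond energies. Decimation of $b$ independent bundles, followed by bond moving of $m$ independent chains, gives

$$V(k)=-\ln\sum_{\sigma_1+\dots+\sigma_b\equiv k}e^{-\sum_iS_n^{(i)}(\sigma_i)},\qquad S_{n+1}=\sum_{a=1}^mV^{(a)}. \tag{2}$$

Translating the argument of $S_n$ by $j$ translates that of $S_{n+1}$ by $bj$.

The system is **locked** if there are nonrandom twists $k_n$ and a constant $\gamma>0$ such that

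$$\mathbb P\big[S_n(\sigma)-S_n(k_n)\ge\gamma m^n\ \text{for all }\sigma\ne k_n\big]\to1 .$$

This means flow to a ferromagnetic or chiral sink, with positive interface tension. The system **settles** at level $n$ with twist $j$ if it is locked with $k_{n+l}=b^lj$ and, for each $l\ge0$, this twist is the only minimizer of $S_{n+l}$ with probability at least $1-1/m$.

We say that there is a **complete devil's staircase** if there are a Cantor set $K\subset(0,\infty)$ of measure zero and a continuous nondecreasing function $\kappa:[0,\infty)\to[0,1]$ with the following properties.

1. The system is locked exactly when $\Delta\notin K$.
2. The function $\kappa$ is constant on each component of $[0,\infty)\setminus K$, and $k_n\equiv b^n\kappa$ there for large $n$. Every number $j/b^n\in[0,1]$ labels exactly one component, and no other label occurs.
3. For all $\Delta$ and $n$, with probability at least $1-1/m$, the minimizers of $S_n$ are congruent to integers within distance 1 of $b^n\kappa(\Delta)$.

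Thus the spiral turns by $2\pi\kappa/q$ per lattice spacing.

**Lemma 1 (sinks).** *Let $m\ge2b$ and $\Gamma>0$. Put $Y=\min_{\sigma\ne j}[S_n(\sigma)-S_n(j)]$ and $\chi=(1-Y/\Gamma)_+$. If*

$$\varepsilon:=b\|\chi\|_2+\vartheta/\Gamma\le1/10,$$

*the system is locked with $k_{n+l}=b^lj$. If also $\|\chi\|_2^2\le1/m$, it settles at level $n$ with twist $j$.*

*Proof.* Take $j=0$ and $S_n(0)=0$, so that $V(0)\le0$. A chain configuration of nonzero total twist has energy at least $\Gamma(1-\sum_i\chi_i)$, and there are at most $e^\vartheta$ configurations. Summing over the $m$ chains gives

$$Y'\ge m\Gamma\Big[1-\varepsilon-\frac1m\sum_{i=1}^{mb}(\chi_i-\mathbb E\chi)\Big].$$

With $\Gamma'=m\Gamma(1-\varepsilon)$ we obtain $\|\chi'\|_2\le\sqrt{b/m}\,\|\chi\|_2/0.9\le0.8\|\chi\|_2$ and $\varepsilon'\le0.8\varepsilon$. Under iteration, $\Gamma$ therefore stays above a constant times $m^l$, while $\chi\to0$ in $L^2$. Finally, $\mathbb P(Y\le0)\le\|\chi\|_2^2$. ∎

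Both staircases below come from one construction. Fix $W>0$. A **window** of level $n$ is a closed interval of $\Delta$, together with an integer base $j$ and a decreasing $C^1$ coordinate $x$ mapping the interval onto $[-W,W]$.

**Lemma 2 (staircase).** *Suppose that the following hold.*

*(S1) There is a window $I\subset(0,\infty)$ of level 0 and base 0, with $x$ affine in $\Delta$. To its left the system settles at level 0 with twist 0, and to its right with twist 1.*

*(S2) Each window of level $n$ and base $j$ has in its interior $b$ windows of level $n+1$. In order of increasing $\Delta$, their bases are $bj,\dots,bj+b-1$. Their separations in $x$ exceed a fixed positive constant. The coordinate $x'$ of the $k$th obeys $0<\rho_k^-\le dx/dx'\le\rho_k^+$, with fixed bounds satisfying $\sum_k\rho_k^+<1$. On the $b+1$ remaining intervals the system settles at level $n+1$, with twists $bj,\dots,bj+b$.*

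*(S3) In a window of level $n$, with probability at least $1-1/m$, the two lowest states of $S_n$ are $j$ and $j+1$, and their free energies differ by $o(m^n)$.*

*Then there is a complete devil's staircase, and $D_-\le\dim_HK\le D_+$, where $\sum_k(\rho_k^\pm)^{D_\pm}=1$.*

*Proof.* Let $K$ be the set of points lying in windows of every level. A window with address $(k_1,\dots,k_n)$ has length between $|I|\prod\rho^-_{k_i}$ and $|I|\prod\rho^+_{k_i}$. Hence $K$ is a Cantor set of measure zero and dimension at most $D_+$. It is unlocked by (S3), and its complement is locked by (S1) and (S2).

Put $\kappa=j/b^n$ where the system settles at level $n$ with twist $j$. On $K$, let $\kappa$ be the limit of the bases divided by $b^n$. On a window of level $n$ and base $j$ we have $j\le b^n\kappa\le j+1$. This gives monotonicity, continuity and property 3. The gap of $K$ that separates subwindows $k$ and $k+1$ consists of the interval between them and the adjacent outer intervals of nested windows. All of these have $\kappa=(bj+k)/b^{n+1}$. Each $b$-adic rational in $(0,1)$ has exactly one such form with $1\le k<b$, which gives property 2.

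Give each window the mass $\prod(\rho^-_{k_i})^{D_-}$. A subset of $K$ with more than one point lies in a smallest window and meets two of its subwindows. Its diameter is therefore at least a constant times $\prod\rho^-_{k_i}$. The mass distribution principle gives $\dim_HK\ge D_-$. ∎

## IV. Low-Temperature Phase Diagram of the Chiral Clock Double Spin Glass

Let $Z_{(1)}\le\dots\le Z_{(b)}$ be the order statistics of $b$ independent standard Gaussians. Denote their means by $\mu_k$ and their standard deviations by $\tau_k$. The strength of the randomness is measured by

$$v^2=4p(1-p)+(1-2p)^2\frac{c}{1-c}.$$

**Theorem 1.** *Fix $p,c\in[0,1/2)$, not both zero. There is $m_0(p,c)$ such that the model has a complete devil's staircase whenever*

$$b\ge2,\qquad m\ge\max(b^2,m_0),\qquad \tfrac32b\le q\le m,\qquad J\ge\frac{b^2\ln q}{uv}.$$

*Moreover, $\dim_HK=D+O(m^{-1/12}/\ln m)$, where $D$ solves*

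$$\sum_{k=1}^b\Big(\frac{\tau_k}{\sqrt m}\Big)^D=1. \tag{3}$$

*In particular,*

$$\dim_HK=\frac2d\Big[1+O\Big(\frac{\ln\ln m}{\ln m}\Big)\Big]. \tag{4}$$

*The implied constants depend only on $p$ and $c$.*

Only finitely many pairs $(b,m)$ with $d\ge3$ are excluded. In $d=3$ the theorem applies to every large $q$, for example with $b=\lfloor2q/3\rfloor$, and the dimension tends to $2/3$. It also applies to $q=5$, $b=3$ in all large $d$. Since $m_0$ is large and is not computed, the lattice $m=9$ of Ref. [5] needs a separate statement.

**Theorem 2.** *Let $q=5$, $b=3$, $m\ge9$, $J\ge1.3$, and $\epsilon=0.46^m$.*

*(a) For $p=c=0$ there is a complete devil's staircase, with*

$$\frac{\ln3}{\ln[m(1+46\epsilon)]}\le\dim_HK\le\frac{\ln3}{\ln[m(1-46\epsilon)]}.$$

*In $d=3$ this gives $|\dim_HK-1/2|<0.011$.*

*(b) Let $m=9$ and fix $\Delta_{\max}>J$. There is $C=C(J,\Delta_{\max})$ such that, for $p+c>0$, the unlocked part of $[0,\Delta_{\max}]$ has measure at most $C(p+c)^{1/8}$. Every phase $\kappa=j/3^n$ with $3^n\le(p+c)^{-1/7}/C$ remains locked on an interval.*

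The staircases thus extend to arbitrarily low temperatures, and infinitely many phases lie between any two phases. For $q=5$, $b=3$ and large $d$, any fixed randomness asymptotically doubles the dimension of $K$. A step $\kappa=j/3^n$ with $j$ a nonzero multiple of 5 is a spiral, yet it flows to the ferromagnetic sink. This provides a mechanism for the interlacing seen in Fig. 5 of Ref. [5].

## V. Strong-Randomness Rescaling and Order Statistics: Proof of Theorem 1

In this section $m$ is large, constants $C$ depend at most on $p$ and $c$, and

$$W=m^{1/50},\qquad G=m^{1/5},\qquad \|\cdot\|=\|\cdot\|_{L^{100}} .$$

Besides the Hoeffding and Bernstein inequalities, we use three bounds for a sum of $N$ independent copies of a variable $\phi$.

- If $\phi$ is centered, the sum has norm at most $C\sqrt N\|\phi\|$ (Marcinkiewicz-Zygmund [13]).
- If $\phi\ge0$, the sum has norm at most $C(N\mathbb E\phi+N^{1/100}\|\phi\|)$ (Rosenthal [13]).
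- If $\phi$ is centered, the sum can be coupled to a centered Gaussian of the same variance so that their difference has norm at most $CN^{1/100}\|\phi\|$ (Sakhanenko [14]).

### A. Regular windows

In a given window, translate the base to 0 and normalize $S(0)=0$. Write $X=S(1)$, and let a dot denote $d/dx$. Let $r(\sigma)$ be the cyclic distance from $\sigma$ to $\{0,1\}$. For a scale $\Lambda$, the **defect** $\zeta$ of a bundle is the smallest nonnegative number such that

$$|X|\le(2W+\zeta)\Lambda,\qquad|\dot X|\le(2+\zeta)\Lambda,\qquad S(\sigma)-|\dot S(\sigma)|\ge[Gr(\sigma)-\zeta]\Lambda\quad(\sigma\ne0,1).$$

The window is **regular** with scale $\Lambda\ge\sqrt m\,b\vartheta$ if, for all $|x|\le W$:

- (W1) $\|X-\Lambda(x+Z)\|\le m^{-0.4}\Lambda$ for some coupling with a standard Gaussian $Z$;
- (W2) $\|\dot X-\Lambda\|\le m^{-0.45}\Lambda$;
- (W3) $\|\zeta\|\le m^{-10}$.

Given (W2), it suffices to prove (W1) at $x=0$ with the bound $Cm^{-0.49}\Lambda$. Indeed, integration in $x$ adds at most $Wm^{-0.45}\Lambda=m^{-0.43}\Lambda$.

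### B. Decimation of one chain

Consider $b$ independent bundles from a regular window. Put $\xi_i=\zeta_i\mathbf 1(\zeta_i>1)$ and $\xi=\sum_i\xi_i$, so that either $\xi=0$ or $\xi>1$. Let $\tilde X_i$ be $X_i$ clipped to $[-3W\Lambda,3W\Lambda]$. Then $|X_i-\tilde X_i|\le\xi_i\Lambda$. Order the $\tilde X_i$ as $s_1\le\dots\le s_b$, and set $F(k)=s_1+\dots+s_k$. For $k\in\mathbb Z_q$, let $k^*$ be a nearest point of $\{0,\dots,b\}$, at cyclic distance $\ell(k)$.

**Lemma 3.** *(a) For $0\le k\le b$,*

$$|V(k)-F(k)|\le\vartheta+\xi\Lambda,\qquad|\dot V(k)|\le(4b+3\xi)\Lambda .$$

*(b) If $\xi=0$ and $1\le k\le b$, then $\dot V(k)-\dot V(k-1)$ is within 2 of a convex combination of the $\dot X_i$.*

*(c) For $0\le j\le b$, $k\in\mathbb Z_q$ and $0\le\rho\le2/b$,*

$$V(k)-V(j)-\rho|\dot V(k)-\dot V(j)|\ge F(k^*)-F(j)+\tfrac14G\Lambda\ell(k)-4\rho\Lambda|k^*-j|-\vartheta-23\xi\Lambda .$$

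*Proof.* Take a configuration of total twist $k$ and energy $H=\sum_iS^{(i)}(\sigma_i)$. Let $\alpha_i\in\{0,1\}$ be nearest to $\sigma_i$, and put $a=\sum\alpha_i$ and $L=\sum r(\sigma_i)$. By the definition of the defect,

$$S^{(i)}(\sigma_i)\ge\alpha_i\tilde X_i+(G-4W)\Lambda r(\sigma_i)-\xi_i\Lambda .$$

The same bound holds for $S^{(i)}-|\dot S^{(i)}|$, with $3+2\xi_i$ in place of $\xi_i$.

The cyclic distance from $a$ to $k$ is at most $L$. Hence $L\ge\ell(k)$, and the cyclic distance from $a$ to $k^*$ is at most $2L$. Since $q\ge3b/2$, this implies $|a-k^*|\le4L$. Therefore $\sum\alpha_i\tilde X_i\ge F(a)\ge F(k^*)-12WL\Lambda$. As $G\ge32W$, we obtain

$$H\ge F(k^*)+\tfrac12G\Lambda L-\xi\Lambda,\qquad H-|\dot H|\ge F(k^*)+\tfrac12G\Lambda L-(3b+2\xi)\Lambda. \tag{5}$$

Put $\Phi(k)=F(k^*)+\frac12G\Lambda\ell(k)$. Thermal averages at fixed total twist satisfy $\dot V=\langle\dot H\rangle$ and $\langle H\rangle\le V+\vartheta$. Thus (5) gives

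$$V(k)\ge\Phi(k)-\vartheta-\xi\Lambda,\qquad|\dot V(k)|\le V(k)-\Phi(k)+(4b+2\xi)\Lambda. \tag{6}$$

For $0\le k\le b$, placing twist 1 on the $k$ bundles with smallest $\tilde X_i$ gives $V(k)\le F(k)+\xi\Lambda$. This proves (a).

For (b), first retain only the configurations with $L=0$. Their partition function is the elementary symmetric polynomial $e_k(e^{-X_1},\dots,e^{-X_b})$. Let $P_{k,i}$ be the resulting probability that $\sigma_i=1$. For $0<k<b$ its odds are $e^{-X_i}e_{k-1}^{(i)}/e_k^{(i)}$, where the superscript omits variable $i$. By Newton's inequalities these odds increase with $k$. Hence the numbers $P_{k,i}-P_{k-1,i}$ are nonnegative and sum to 1. They are the required weights.

By (5), the omitted configurations have $y=H-F(k)\ge G\Lambda/2$ and $|\dot H|\le y+3b\Lambda$. They change $\dot V(k)$ by at most

$$e^\vartheta\sup_{y\ge G\Lambda/2}(y+6b\Lambda)e^{-y}\le1 .$$

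If $\xi=\ell(k)=0$, then (c) follows from $F-\vartheta\le V\le F$, part (b), and $|\dot X_i|\le3\Lambda$. Otherwise, since $\rho\le1$ and $\rho b\le2$, Eq. (6) and part (a) give

$$V(k)-\rho|\dot V(k)|\ge\Phi(k)-\vartheta-(8+3\xi)\Lambda,\qquad V(j)+\rho|\dot V(j)|\le F(j)+(8+4\xi)\Lambda .$$

The loss $16\Lambda$ is absorbed by $\frac14G\Lambda\ell(k)$ if $\ell(k)\ge1$, and by $16\xi\Lambda$ if $\xi>1$. ∎

### C. Fluctuations and spacings

We need some facts about Gaussian order statistics. The variable $Z_{(k)}$ is a 1-Lipschitz function of the sample, and its difference from the sample mean is independent of that mean. Hence

$$m^{-1/4}\le b^{-1/2}\le\tau_k\le1 .$$

Also $|\mu_k|\le\sqrt{2\ln b}$. The density of $Z_{(k)}$ is log-concave, so its moments are comparable [15]: $\|Z_{(k)}-\mu_k\|\le C\tau_k$, and $\mathbb E|Z_{(k)}-y|\ge\tau_k/C$ for every $y$.

**Lemma 4.** *In a regular window, $s_k$ and $V(k)-V(k-1)$ are both within $m^{-1/3}\Lambda$ of $\Lambda(x+Z_{(k)})$ in norm. Their standard deviations are therefore $\Lambda\tau_k[1+O(m^{-1/12})]$, and their centered norms are at most $C\Lambda\tau_k$. Moreover,*

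$$\mathbb E(s_{k+1}-s_k)\ge\frac{\Lambda\max(\tau_k,\tau_{k+1})}{C\sqrt b},\qquad\sum_k\tau_k\le C\sqrt{b\ln b}. \tag{7}$$

*Proof.* Couple the bundles independently as in (W1). An order statistic changes by at most the largest change in the sample. The error in $s_k$ thus has norm at most $2b^{1/100}m^{-0.4}\Lambda$. Lemma 3(a) transfers the estimate to $V(k)-V(k-1)$.

Let $N(y)$ be the binomial number of $\tilde X_i\le y$. Chebyshev's inequality shows that its mode has probability at least $1/(C\sqrt b)$. By log-concavity, $\mathbb P(N=k)/\mathbb P(N\ge k)$ increases with $k$, and $\mathbb P(N=k)/\mathbb P(N\le k)$ decreases. Comparison with the mode gives

$$\mathbb P(N=k)\ge\frac{\min\{\mathbb P(N\le k),\mathbb P(N\ge k)\}}{C\sqrt b}.$$

Integrate over $y$. The left side gives $\mathbb E(s_{k+1}-s_k)$. For both $l=k$ and $l=k+1$, the numerator is at least $\min\{\mathbb P(s_l\le y),\mathbb P(s_l>y)\}$. This integrates to the mean absolute deviation of $s_l$ from its median, which is at least $\Lambda\tau_l/C$ by the coupling.

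Applied to the Gaussians themselves, the same argument gives $\max(\tau_k,\tau_{k+1})\le C\sqrt b\,(\mu_{k+1}-\mu_k)$. Summation over $k$ proves the last inequality. ∎

### D. Reproduction of regular windows

**Lemma 5.** *A regular window satisfies (S2), with $\rho_k^\pm=\tau_km^{-1/2}(1\pm Cm^{-1/12})$. Its $b$ subwindows are regular, with scales*

$$\Lambda_k=\sqrt m\,\tau_k\Lambda\,[1+O(m^{-1/12})]. \tag{8}$$

*Proof.* Let $S'$ be the sum of $m$ independent chains. Let $\Sigma_k$ and $\Xi$ be the corresponding sums of $s_k$ and $\xi$. Since $\mathbb E\xi_i\le\mathbb E\xi_i^{100}\le m^{-1000}$, Rosenthal's inequality gives

$$\|\Xi\|\le C(mb)^{1/100}m^{-10}. \tag{9}$$

**Location of the subwindows.** Put $h_k(x)=\mathbb E[S'(k)-S'(k-1)]$. Lemma 3(a,b), with (W2) and (W3), gives

$$\|\dot V(k)-\dot V(k-1)-\Lambda\|\le m^{-0.44}\Lambda. \tag{10}$$

Thus $\dot h_k=m\Lambda[1+O(m^{-0.44})]$. By Lemma 4, $h_k=m\Lambda[x+\mu_k+O(m^{-1/3})]$. So $h_k$ has a unique zero, of modulus at most $\sqrt{2\ln b}+1$.

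Let $\Lambda_k$ be the standard deviation of $S'(k)-S'(k-1)$ at that zero. Lemma 4 gives (8), and hence

$$\tfrac12m^{1/4}\Lambda\le\Lambda_k\le2\sqrt m\Lambda,\qquad m\vartheta\le2\Lambda_k .$$

Define $x'=h_k/\Lambda_k$ and $I_k=\{|x'|\le W\}$. Then $\rho=dx/dx'$ lies between the stated $\rho_k^\pm$. In particular $\rho\le2/b$, and $I_k$ is interior to the parent window. Also $m\rho\Lambda=\Lambda_k[1+o(1)]$. By (7), $\sum_k\rho_k^+\le C\sqrt{b\ln b/m}<1$.

Lemma 3(a) gives $|h_k-\mathbb E\Sigma_k|\le5\min_l\Lambda_l$. Together with (7), this yields

$$h_{k+1}-h_k\ge\frac{m^{1/4}}C\max(\Lambda_k,\Lambda_{k+1})\ge4G\max(\Lambda_k,\Lambda_{k+1}). \tag{11}$$

Since $G\gg W$, the $I_k$ are correctly ordered and are separated by at least $1/m$. On $I_k$ the new bundle, translated to base 0, is $S'(k-1+\sigma)-S'(k-1)$. Denote its value at $\sigma=1$ by $X'$.

**Conditions (W2) and (W1).** The derivative $dX'/dx'$ has mean $\Lambda_k$. By (10) and the Marcinkiewicz-Zygmund inequality, its centered norm is at most $Cm^{-0.94}\Lambda_k$. This gives (W2).

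At $x'=0$, the variable $X'$ is a sum of $m$ independent centered copies of a variable of norm at most $C\Lambda_k/\sqrt m$. Sakhanenko's coupling has error at most $Cm^{-0.49}\Lambda_k$. This gives (W1).

**Condition (W3).** For any fixed $x$ in the parent window, let $\mathcal A$ be the event that, for all $1\le l\le b$,

$$|\Sigma_l-h_l|\le\tfrac12W\Lambda_l,\qquad\Big|\sum_{\text{chains with }\xi=0}[\dot V(l)-\dot V(l-1)]\Big|\le\tfrac32m\Lambda .$$

The summands of $\Sigma_l$ are bounded by $3W\Lambda$, and its variance is at most $2\Lambda_l^2$. The second sum consists of $m$ independent terms, counting a chain with $\xi>0$ as zero. These terms are bounded by $4\Lambda$ and have mean $\Lambda[1+o(1)]$. Bernstein's and Hoeffding's inequalities give

$$\mathbb P(\mathcal A^c)\le4b\,e^{-W^2/C}. \tag{12}$$

Now let $x\in I_k$ and suppose that $\mathcal A$ occurs. By (11),

$$|\Sigma_k|\le\tfrac32W\Lambda_k,\qquad\Sigma_{k+1}\ge3G\Lambda_k,\qquad\Sigma_{k-1}\le-3G\Lambda_k,$$

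whenever these indices exist. Lemma 3(a) gives

$$|X'|\le2W\Lambda_k+C\Xi\Lambda,\qquad|dX'/dx'|\le2\Lambda_k+C\Xi\Lambda .$$

In the second bound, a chain with $\xi>1$ contributes at most $\rho(8b+6\xi)\Lambda\le C\xi\Lambda$.

For $\sigma\ne0,1$, put $l=k-1+\sigma$. Let $r^*$ be the distance along the integers from $l^*$ to $\{k-1,k\}$, so that $r^*+\ell(l)\ge r(\sigma)\ge1$. Sum Lemma 3(c), with $j=k-1$, over the chains. The $\Sigma$'s increase with their index, and $\frac14mG\Lambda\ge3G\Lambda_k$. Therefore

$$\begin{aligned}S'(l)-S'(k-1)-\Big|\frac{d[S'(l)-S'(k-1)]}{dx'}\Big|&\ge(3G-8)\Lambda_k[r^*+\ell(l)]-(\tfrac32W+10)\Lambda_k-C\Xi\Lambda\\&\ge G\Lambda_k\,r(\sigma)-C\Xi\Lambda .\end{aligned}$$

Off $\mathcal A$, use instead $|s_l|\le3W\Lambda$ and $q\le m$. In all cases, the new defect satisfies

$$\zeta'\le m^3\mathbf 1_{\mathcal A^c}+C\,\Xi\,\Lambda/\Lambda_k .$$

By (9) and (12),

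$$\|\zeta'\|\le m^3\big(4b\,e^{-W^2/C}\big)^{1/100}+Cm^{-1/4}(mb)^{1/100}m^{-10}\le m^{-10}.$$

**The remaining intervals.** If $x$ lies in no $I_k$, there is $j\in\{0,\dots,b\}$ with $h_j<-W\Lambda_j$ and $h_{j+1}>W\Lambda_{j+1}$. A condition is omitted if its index does not exist. On $\mathcal A$ we then have $\Sigma_j\le-W\Lambda_j/2$ and $\Sigma_{j+1}\ge W\Lambda_{j+1}/2$. Lemma 3(c) with $\rho=0$ gives

$$S'(l)-S'(j)\ge m^{1/4}\Lambda-C\Xi\Lambda\qquad(l\ne j).$$

Off $\mathcal A$ the left side is at least $-m^3\Lambda-C\Xi\Lambda$. Lemma 1 therefore applies, with $\Gamma=m^{1/4}\Lambda$ and $\|\chi\|_2\le m^{-10}$. ∎

### E. Initial condition and dimension

Let $\mathcal J$ be the sum of the couplings in a bare bundle, and let $N_\pm$ count its bonds of each chirality. Then

$$S_0(\sigma)=\mathcal J\Big(1-\cos\frac{2\pi\sigma}q\Big)-\Delta N_+\mathbf 1(\sigma=1)-\Delta N_-\mathbf 1(\sigma=-1).$$

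Define the first window $[\Delta_-,\Delta_+]$ by $|x|\le W$, where

$$\Lambda=\sqrt m\,vJu,\qquad x=\frac{m(1-c)(\Delta_*-\Delta)}\Lambda,\qquad\Delta_*=\frac{(1-2p)Ju}{1-c}.$$

The assumption on $J$ is exactly $\Lambda\ge\sqrt m\,b\vartheta$. We have $\dot X=\Lambda N_+/[m(1-c)]$, which gives (W2). At $x=0$, the variable $X$ has mean zero and variance $\Lambda^2$, and its summands are bounded by $C\Lambda/\sqrt m$. Sakhanenko's coupling gives (W1). Always $|\dot S_0|\le2\Lambda$.

By Hoeffding's inequality, outside an event of probability $4e^{-W^2/C}$, both $\mathcal J/J$ and $N_+$ are within a small constant times $W\sqrt m$ of their means. In that case $N_+-N_-\ge m/C$, and throughout the window

$$|X-\Lambda x|\le\tfrac12W\Lambda,\qquad S_0(\sigma)\ge\sqrt m\,\Lambda\,r(\sigma)/C\quad(\sigma\ne0,1).$$

For $\sigma=-1$ this uses $c<1/2$. For $2\le|\sigma|\le q/2$ it uses $1-\cos(2\pi\sigma/q)\ge u|\sigma|/2$. On the exceptional event $\zeta\le m^3$, because $u\ge8/m^2$. This proves (W3).

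On the same typical event, twist 0 has a gap of at least $\Gamma=\Lambda$ for all $\Delta\le\Delta_-$. Twist 1 has a gap of at least $\Gamma=\Lambda\Delta/\Delta_+$ for all $\Delta\ge\Delta_+$. In either case $|Y|\le m^3\Gamma$ always holds, so Lemma 1 gives (S1).

Lemma 5 now gives (S2) at every level. Condition (S3) follows from (W3), since $\zeta\le1$ with probability at least $1-m^{-1000}$ and the scale grows by at most $2\sqrt m$ per step. Lemma 2 gives the complete staircase.

The logarithm of the left side of (3) has slope at most $-\frac12\ln m$ in $D$, and $D<1$ by (7). Hence $D_\pm=D+O(m^{-1/12}/\ln m)$. Finally, $\tau_k\ge b^{-1/2}$, Eq. (7) and concavity give

$$b\,(mb)^{-D/2}\le1\le b\Big(\frac{C\ln b}{mb}\Big)^{D/2}.$$

Since $mb=b^d$, this proves (4) and completes the proof of Theorem 1. ∎

## VI. Entropic Staircase of the $q=5$ Model: Proof of Theorem 2

Let $p=c=0$ and $W=1.7$, and note that $\epsilon<9.3\times10^{-4}$. We work with the weights $w=e^{-S}$.

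**Sinks.** Let $\omega$ be the total weight of the four nondominant states, relative to the dominant one. Eq. (2) gives $\omega'\le[(1+\omega)^3-1]^m$. If $\omega\le1/5$, then $\omega'\le(3.64\,\omega)^m$, so

$$\ln(1/\omega')\ge m[\ln(1/\omega)-1.3].$$

Since $\ln5>1.3m/(m-1)$, the system settles as soon as $\omega\le1/5$.

**Windows.** We require, after translating the base to 0,

$$w(0)=e^{x/2},\qquad w(1)=e^{-x/2},\qquad w(\sigma)\le\epsilon,\quad|\dot w(\sigma)|\le2\epsilon\quad(\sigma\ne0,1). \tag{13}$$

This implies (S3). Initially $x=m(Ju-\Delta)$ and $Ju>0.898$. The other three weights are at most $e^{0.85-0.898m}\le\epsilon$ and have $\dot w=w/2$, so (13) holds. For $|x|>W$ we have $\omega\le e^{-1.7}+3\epsilon<1/5$. This proves (S1).

Write the chain weights as $z=z_0+e$, where

$$z_0(l)=\binom3l e^{(3/2-l)x}\quad(0\le l\le3),\qquad z_0(4)=0,$$

comes from configurations using only twists 0 and 1. Put $A=2\cosh(x/2)+3\epsilon$. To bound $e$, choose a bundle in another state and sum freely over the remaining two. With $\sum_\sigma|\dot w|\le0.51A$, this gives

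$$0\le e(l)\le3\epsilon A^2,\qquad|\dot e(l)|\le3.1\times3\epsilon A^2 .$$

The weights $z_0(k-1)$ and $z_0(k)$ are equal at $x=a_k$, where $(a_1,a_2,a_3)=(\ln3,0,-\ln3)$. Let $U_k=\{|x-a_k|\le0.2\}$. On $U_k$, for $l=k-1$ and $l=k$, we have:

- $A<2.02$ and $z_0(l)>2.71$ if $k=2$;
- $A<2.44$ and $z_0(l)>3.84$ if $k=1,3$.

In both cases $3\epsilon A^2\le5\epsilon z_0(l)$. Hence $\phi_l=\ln[z(l)/z_0(l)]$ satisfies $0\le\phi_l\le5\epsilon$ and $|\dot\phi_l|\le(3.1+1.5)\,5\epsilon=23\epsilon$. The new coordinate therefore obeys

$$x'=m(x-a_k+\phi_{k-1}-\phi_k),\qquad m(1-46\epsilon)\le\frac{dx'}{dx}\le m(1+46\epsilon). \tag{14}$$

At the ends of $U_k$ we have $|x'|>1.75$. So $I_k=\{|x'|\le W\}$ is interior to $U_k$.

The other new weights are $y^m$, where $y=z(l)/\sqrt{z(k-1)z(k)}$ and $l\ne k-1,k$. Let $y_0$ be the same expression formed with $z_0$. It equals $\frac13e^{\pm3(x-a_k)/2}$, or $\frac1{27}e^{\pm5(x-a_k)/2}$, or 0. Thus $y_0\le0.45$ and $|\dot y_0|\le0.675$ on $U_k$. It follows that

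$$y\le0.45+5\epsilon<0.46,\qquad|\dot y|\le0.675+(3.1+1)\,5\epsilon+0.46\times23\epsilon<0.71 .$$

Therefore $y^m\le\epsilon$ and $|dy^m/dx'|\le0.46^{m-1}\times0.71/0.957<2\epsilon$. Condition (13) is reproduced on $I_k$.

**The remaining intervals.** On $U_k\setminus I_k$ we have $\omega'\le e^{-1.7}+3\epsilon<1/5$. Outside all the $U_k$, let $j$ maximize $z_0$. Among the four ratios $z_0(l)/z_0(j)$, one is at most $e^{-0.2}$, a second is at most $3^{-1/2}$, and the other two are at most $1/3$. Since $z_0(j)\ge2\cosh^3(x/2)$, the corrections $e(l)/z_0(j)$ are below $0.006$. Hence

$$\omega'\le0.825^9+0.584^9+2\times0.34^9<1/5 .$$

This proves (S2). Lemma 2 and Eq. (14) give part (a).

**Weak randomness.** Let $m=9$, and let $\Delta\le\Delta_{\max}$ lie outside all windows of level $n$. The nonrandom system has $\omega\le1/5$ at level $n$. It therefore has a gap of at least $\Gamma=100$ at level $N=n+n_1$, where $n_1$ is an absolute constant.

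A bundle of level $N$ contains $9\times27^N$ bonds. The random bundle thus differs from the nonrandom one with probability at most $9\times27^N(p+c)$. Decimation does not increase the oscillation of a free energy, so $|Y|\le9^{N+1}(2J+\Delta_{\max})$. Consequently

$$\|\chi\|_2^2\le C\,3^{7n}(p+c).$$

Since $\vartheta/\Gamma<0.05$, Lemma 1 applies whenever $3^{7n}(p+c)$ is below a small constant. It gives the same twists as in the nonrandom system. Every phase $j/3^n$ has an interval outside the windows of level $n$, and by (14) these windows have total length at most $C\times0.35^n$. Taking the largest admissible $n$, and using $0.35<3^{-7/8}$, proves part (b). ∎

## VII. Conclusion

Quenched randomness preserves the complete devil's staircase of the chiral clock model on the lattices of Theorem 1, but changes its geometry. On the set $K$, rescaling shifts the base-$b$ digits of $\kappa$, so the trajectories are chaotic. Without randomness, the competing twists are split by a bounded entropy, and windows at length $L$ have widths of about $L^{-(d-1)}$. With randomness, the splitting grows according to Eq. (8), and the widths become about $L^{-d/2}$, the scale familiar from the Imry-Ma argument [16]. There are $L$ windows in either case, which accounts for the dimensions $1/(d-1)$ and $2/d$.

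These results concern hierarchical lattices at low temperatures. We have not treated the neighborhood of the disordered boundary, the line $c=1/2$, or $p\ge1/2$. On the particular lattice $b=3$, $m=9$, exact completeness is proved only without randomness, and Theorem 2(b) is what we obtain with it. Evaluating Eq. (3) on that lattice suggests a dimension near $0.77$ at fixed randomness, but this is an extrapolation and is not proved.
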